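\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Free curves and rational singularities]{Free rational curves and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: 14B05, 14J17, 14R20.\\
\mbox{\hspace{11pt}}{\it Key words}: rational singularity, free rational curve,
canonical form, polynomial curve, quotient singularity, $\C^*$-action, $\C_+$-action}


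\begin{document}

\begin{abstract}
By a theorem of Flenner and Zaidenberg, an isolated Cohen-Macaulay singularity
is rational if the closed rational curves that miss it cover a dense open part
of the variety. We give a short proof, based on restricting a K\"ahler class
to a free rational curve. We also give short proofs of their companion results
on surfaces with a good $\C^*$-action.
\end{abstract}

\maketitle
{\footnotesize \tableofcontents}

\section*{Introduction}

It has been known since the work of Schwarz \cite{Schw} and Halphen \cite{Ha}
that the equation
$$x^k+y^l+z^m=0\qquad (k,l,m\ge 2)$$
is solvable in non-constant coprime polynomials exactly when $1/k+1/l+1/m>1$.
A solution is a curve on the corresponding surface which avoids the origin,
and the inequality says that the origin is a rational singularity. Flenner and
Zaidenberg found the general principle behind this. Their main theorem
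\cite[Thms.\ 0.3 and 1.12]{FZ} reads as follows.\footnote{The ground field is
$\C$. A {\em rational curve} is an irreducible curve birational to $\pP^1$; it
may be singular or non-complete. Numbers in \cite{FZ} refer to the arXiv
version.}

\begin{thm}[Flenner-Zaidenberg]\label{main}
Let $X$ be an algebraic scheme or a compact Moishezon variety, and let
$p\in X$ be an isolated Cohen-Macaulay singularity. Suppose that every point
of a dense Zariski open subset of $X$ lies on a closed rational curve
$C\subseteq X$ with $p\notin C$. Then the singularity $(X,p)$ is rational.
\end{thm}

The proof in \cite{FZ}, which is the only one we know of, arranges the curves
in a compact family $\pi:\mathcal X\to S$. It then studies $L^2$-forms on the
singular space $\mathcal X$ along those limit curves which do meet $p$. Its
main tool is the theorem of Koll\'ar \cite{Ko1} and Moriwaki \cite{Mor} that
higher direct images of canonical sheaves are torsion free, which first has to
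be adapted to $\pi$. The conclusion is carried back to $X$ by a descent result
from \cite{FZ1}.

In section 1 we give a proof that needs no limit curves, no torsion freeness
and no descent. Let $\sigma:Y\to X$ be a resolution, with $Y$ projective of
dimension $n$, and put $W=Y\setminus\sigma^{-1}(p)$. Every nonzero class in
$H^1(Y,\omega_Y)$ is the product of a holomorphic $(n-1)$-form with a K\"ahler
class. A comparison of degrees on $\pP^1$ shows that such a product stays
nonzero on a suitable free rational curve, and hence on $W$. The
Mayer-Vietoris sequence then says that $n$-forms extend across
$\sigma^{-1}(p)$. As in \cite{FZ}, Kempf's criterion turns this into
rationality. Apart from that criterion and resolution of singularities, the
proof uses only generic smoothness and basic Hodge theory.

The ingredients are classical. Testing holomorphic tensors on free curves is a
standard technique, see \cite[Chapt.\ IV]{Ko2} and \cite[Chapt.\ 4]{De}.
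Representing cohomology classes of $\omega_Y$ by holomorphic forms multiplied
by powers of a K\"ahler form is the idea behind the analytic proofs of
Koll\'ar's theorems by Enoki \cite{En} and Takegoshi \cite{Ta}; cf.\ also
\cite{Fu}. We use none of their results. Our contribution is to combine the
two ideas in Lemma \ref{key} and Proposition \ref{ext}.

For surfaces with a good $\C^*$-action (see \ref{setup}) Flenner and
Zaidenberg proved more \cite[Thm.\ 0.2]{FZ}.

\begin{thm}[Flenner-Zaidenberg]\label{surf}
Let $p$ be a singular point of a normal affine surface $V$ with a good
$\C^*$-action.
\begin{enumerate}
\item[(a)] If some closed rational curve in $V$ misses $p$, then $(V,p)$ is
rational.
\item[(b)] $(V,p)$ is a quotient singularity if and only if there is a
non-constant morphism $\C\to V\setminus\{p\}$.
\item[(c)] $(V,p)$ is a cyclic quotient singularity if and only if $V$ carries
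a non-trivial regular action of the additive group $\C_+$.
\end{enumerate}
\end{thm}

Part (a) is a consequence of Theorem \ref{main}. In \cite{FZ}, part (b) rests
on formulas for logarithmic and $L^2$-plurigenera from \cite{FZ1} and on
Watanabe's characterization of quotient singularities \cite{Wa}. Part (c) is
obtained there by lifting a derivation to $\C^2$ and bringing it to a normal
form; its ``if'' half is also covered by a theorem of Miyanishi \cite{Mi}. In
section 2 we read off both (b) and (c) from the fundamental group of
$V\setminus\{p\}$. No statement of \cite{FZ} or \cite{FZ1} is assumed.

\section{Rational curves missing an isolated singularity}

\subsection{Preliminaries: free curves and K\"ahler classes}
In this section sheaves and cohomology are taken in the classical topology. We
let $Y$ be a connected projective manifold of dimension $n$ with a K\"ahler
form $\kappa$, and we write $\omega_Y=\Omega^n_Y$. Three standard facts are
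needed. We recall the proofs of the first two.

\begin{sit}\label{free}
For a non-constant morphism $f:\pP^1\to Y$ the bundle $f^*\Omega^1_Y$ splits:
\begin{equation}\label{split}
f^*\Omega^1_Y\cong\cO(-a_1)\oplus\dots\oplus\cO(-a_n).
\end{equation}
One calls $f$ {\em free} if all $a_i\ge 0$. {\em There is a countable union
$N$ of proper closed subvarieties of $Y$ such that every non-constant $f$ with
$f(\pP^1)\not\subseteq N$ is free} \cite[II.3.11]{Ko2}.

Indeed, the morphisms $\pP^1\to Y$ are parametrized by countably many smooth
varieties $M$. By generic smoothness the critical values of each evaluation
map $\pP^1\times M\to Y$ lie in a proper Zariski closed subset. Let $N$ be the
union of these subsets. The image of the differential of the evaluation map at
$(t,f)$ consists of values at $t$ of global sections of $f^*T_Y$. So if
$f(t)\notin N$, then $f^*T_Y=\bigoplus\cO(a_i)$ is generated at $t$ by global
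sections, and all $a_i\ge0$.
\end{sit}

\begin{sit}\label{lef}
{\em The map $H^0(Y,\Omega_Y^{n-1})\to H^1(Y,\omega_Y)$,
$\alpha\mapsto[\alpha\wedge\kappa]$, is bijective.}

This is an easy case of the hard Lefschetz theorem \cite[Chapt.\ 0, \S 7]{GH}.
The two spaces have the same dimension by Serre duality and Hodge symmetry. If
$\alpha\wedge\kappa=\bar\partial\beta=d\beta$ for a smooth $(n,0)$-form
$\beta$, then $\int_Y\alpha\wedge\kappa\wedge\bar\alpha=0$ by Stokes' theorem,
since $\alpha$ is closed. The integrand is a nonzero constant times
$|\alpha|^2\kappa^n$, so $\alpha=0$.
\end{sit}

\begin{sit}\label{kempf}
Let $p$ be an isolated normal Cohen-Macaulay singularity of an $n$-dimensional
variety $X$, and let $\sigma:Y\to X$ be a resolution. By Kempf's criterion,
{\em $(X,p)$ is rational if and only if $(\sigma_*\omega_Y)_p=\omega_{X,p}$,
that is, if and only if for every holomorphic $n$-form $\eta$ on a smooth
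punctured neighborhood of $p$ the form $\sigma^*\eta$ extends holomorphically
across $\sigma^{-1}(p)$.} See \cite[p.\ 50]{KKMS}, and \cite{Bu} or
\cite[Sect.\ 1.4]{KS} for complex spaces. An algebraic singularity is rational
if and only if the associated analytic one is.
\end{sit}

\subsection{Canonical forms and free curves}
For a morphism $f:\pP^1\to Y$ we denote by
$\kappa_f\in H^1(\pP^1,f^*\Omega^1_Y)$ the pull-back of the class
$[\kappa]\in H^1(Y,\Omega^1_Y)$. Note that its coefficients lie in the rank
$n$ bundle $f^*\Omega^1_Y$, not in $\Omega^1_{\pP^1}$.

\begin{lem}\label{key}
If $f:\pP^1\to Y$ is free, then
\begin{enumerate}
\item[(a)] $H^0(\pP^1,f^*\omega_Y)=0$;
\item[(b)] every nonzero homomorphism $\varphi:f^*\Omega^1_Y\to f^*\omega_Y$
sends $\kappa_f$ to a nonzero element of $H^1(\pP^1,f^*\omega_Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $\kappa_f$ is nonzero, because its image in
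$H^1(\pP^1,\Omega^1_{\pP^1})\cong\C$ is $\int_{\pP^1}f^*\kappa>0$. Number the
summands in (\ref{split}) so that the component of $\kappa_f$ in
$H^1(\pP^1,\cO(-a_1))$ is nonzero. Then $a_1\ge2$. We have
$f^*\omega_Y\cong\cO(-a)$ with $a=a_1+\dots+a_n\ge a_1$, which gives (a).

For $i\ge2$ we have $a\ge a_1+a_i>a_i$, so $\varphi$ vanishes on $\cO(-a_i)$.
Hence $\varphi$ is the projection onto $\cO(-a_1)$ followed by a nonzero map
$\cO(-a_1)\to\cO(-a)$. As $a\ge a_1$, this last map is an isomorphism, and (b)
follows.
\end{proof}

\begin{prop}\label{ext}
Let $E\subseteq Y$ be a closed subset. Suppose that every point of a dense
Zariski open subset of $Y$ lies in the image of a non-constant morphism
$\pP^1\to Y$ which misses $E$. Then for every open set $U\supseteq E$, every
holomorphic $n$-form on $U\setminus E$ extends holomorphically to $U$.
\end{prop}

\begin{proof}
Put $W=Y\setminus E$. By \ref{free} and Baire's theorem, the free curves
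contained in $W$ sweep out a dense subset of $Y$. Hence $H^0(W,\omega_Y)=0$ by
Lemma \ref{key}(a).

We claim that the restriction $H^1(Y,\omega_Y)\to H^1(W,\omega_Y)$ is
injective. By \ref{lef}, a nonzero class $\xi\in H^1(Y,\omega_Y)$ is the image
of $[\kappa]$ under the bundle map
$$\alpha\wedge\,\cdot\;:\ \Omega^1_Y\longrightarrow\omega_Y$$
for some holomorphic $(n-1)$-form $\alpha\ne0$. Choose a free curve
$f:\pP^1\to W$ through a point where $\alpha$ does not vanish. The bundle map
is nonzero at that point, so its pull-back
$\varphi:f^*\Omega^1_Y\to f^*\omega_Y$ is nonzero. By Lemma \ref{key}(b),
$f^*\xi=\varphi(\kappa_f)\neq0$ in $H^1(\pP^1,f^*\omega_Y)$. Since $f$ maps
into $W$, we get $\xi|W\ne0$, as claimed.

Now consider the Mayer-Vietoris sequence of $\omega_Y$ for the covering
$Y=U\cup W$:
$$H^0(U)\oplus H^0(W)\to H^0(U\setminus E)\to H^1(Y)\to H^1(U)\oplus H^1(W).$$
The last arrow is injective, so the first one is surjective. As $H^0(W)=0$,
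this is the assertion.
\end{proof}

\subsection{Rationality of the singularity}
It remains to pass from $X$ to a smooth projective model.

\begin{proof}[Proof of Theorem \ref{main}]
Every irreducible component of $X$ through $p$ contains a closed curve missing
$p$, and so has dimension at least $2$. Hence $X$ is normal at $p$ by Serre's
criterion, and there is only one such component. In the Moishezon case we
replace $X$ by this component. In the algebraic case we replace $X$ by a
projective closure of an integral affine neighborhood $X_0$ of $p$, and each
curve $C$ meeting $X_0$ by the closure of $C\cap X_0$. This closure still
misses $p$, because $C\cap X_0$ is closed in $X_0$.

By Hironaka \cite{Hi} and Moishezon \cite{Moi} there is a bimeromorphic
morphism $\sigma:Y\to X$ from a projective manifold $Y$. It is an isomorphism
over a dense Zariski open subset of $X$. If one of our curves $C$ meets this
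subset, then its normalization $\pP^1\to C$ lifts to $Y$, and the lift misses
$E:=\sigma^{-1}(p)$. Thus Proposition \ref{ext} applies. For every holomorphic
$n$-form $\eta$ on a smooth punctured neighborhood of $p$, it shows that
$\sigma^*\eta$ extends across $E$. By \ref{kempf}, $(X,p)$ is rational.
\end{proof}

\section{Curves on surfaces with a good $\C^*$-action}

\subsection{Rational curves and the vertex}

\begin{nota}\label{setup}
Let $V=\Spec A$ and $p$ be as in Theorem \ref{surf}. That the action is
{\em good} means that the corresponding grading has the form
$A=\bigoplus_{\nu\ge0}A_\nu$ with $A_0=\C$. Homogeneous generators of $A$
embed $V$ into some $\C^r$ in such a way that
$$t.(z_1,\dots,z_r)=(t^{w_1}z_1,\dots,t^{w_r}z_r),\qquad w_j>0.$$
The singular points of $V$ are finite in number, so they are fixed by every
connected algebraic group acting on $V$. In particular $p=0$, and
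$V^*:=V\setminus\{p\}$ is smooth. We put $G:=\pi_1(V^*)$. The action of
$\R_{>0}$ identifies $G$ with the local fundamental group of $(V,p)$.
\end{nota}

\begin{proof}[Proof of Theorem \ref{surf}(a)]
Every orbit has $p$ in its closure, so a closed rational curve $C$ missing $p$
is not invariant. Hence the morphism $\C^*\times C\to V$ is dominant, and the
curves $t.C$, all of which miss $p$, cover a dense Zariski open subset. Normal
surfaces are Cohen-Macaulay, so Theorem \ref{main} applies.
\end{proof}

\subsection{Polynomial curves and the fundamental group}
The next lemma is standard; cf.\ \cite[Satz 2.8]{Br} for its local form and
\cite[Lemma 2.6]{FZ}. We include the usual covering argument.

\begin{lem}\label{cover}
$(V,p)$ is a quotient singularity (resp., a cyclic quotient singularity) if
and only if $G$ is finite (resp., finite cyclic). In this case
$V\cong\C^2/G$, where $G$ acts linearly and freely off the origin, and $p$ is
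the image of the origin.
\end{lem}

\begin{proof}
For a finite linear group $\Gamma$, the local fundamental group of
$(\C^2/\Gamma,0)$ is the quotient of $\Gamma$ by the subgroup generated by
pseudo-reflections \cite{Pr}. This gives ``only if''.

Conversely, let $G$ have finite order $d$. By the Riemann existence theorem
\cite[XII.5.1]{SGA}, the universal cover $\tau:Z^*\to V^*$ is a finite \'etale
morphism of varieties. Let $Z=\Spec B$ be the normalization of $V$ in
$\C(Z^*)$. Then $V=Z/G$, and $B=\cO(Z^*)$ since $Z\setminus Z^*$ is finite.
The map
$$\C^*\times Z^*\to V^*,\qquad (t,z)\mapsto t^d.\tau(z),$$
is trivial on fundamental groups. So it has a unique lift to $Z^*$ with
$(1,z)\mapsto z$, and this lift is algebraic by the same theorem. By
uniqueness of lifts it is a $\C^*$-action commuting with $G$. Thus $B$ carries
a $G$-invariant grading with $A_\nu\subseteq B_{d\nu}$. As $B$ is a domain
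integral over $A$, we have $B_\nu=0$ for $\nu<0$ and $B_0=\C$.

The finite invariant set $Z\setminus Z^*$ is therefore the single point $q$
defined by the ideal $B_+=\bigoplus_{\nu>0}B_\nu$. The local fundamental group
of $(Z,q)$ is $\pi_1(Z^*)=1$. By Mumford's theorem \cite{Mu}, a normal surface
germ with this property is smooth. Hence a $G$-stable graded complement $L$ of
$B_+^2$ in $B_+$ has dimension $2$. It generates the two-dimensional domain
$B$, so $B=\operatorname{Sym}L$. Thus $(Z,q)\cong(\C^2,0)$ with a linear
action of $G$, which is free on $Z^*$.
\end{proof}

For (b) we homogenize the given curve. This is the weighted version of the
classical passage from polynomial solutions of $x^k+y^l+z^m=0$ to binary
forms, as in \cite{Kl}.

\begin{proof}[Proof of Theorem \ref{surf}(b)]
If $(V,p)$ is a quotient singularity, then $V\cong\C^2/G$ by Lemma
\ref{cover}, and any affine line in $\C^2\setminus\{0\}$ gives a non-constant
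morphism $\C\to V^*$.

Conversely, let $f=(f_1,\dots,f_r):\C\to V^*$ be a non-constant morphism.
Write $\max_j(\deg f_j/w_j)=a/b$ with positive integers $a,b$, and put
$$F_j(x,y):=y^{aw_j}f_j(x/y^b),\qquad j=1,\dots,r.$$
These are polynomials, and $F_j$ is homogeneous of degree $aw_j>0$ for the
weights $\deg x=b$, $\deg y=1$. Let $F=(F_1,\dots,F_r)$. For $y\ne0$ we have
$F(x,y)=y^a.f(x/y^b)\in V^*$, so $F$ maps $\C^2$ to $V$. If the index $j$
attains the maximum, then $F_j(x,0)=cx^{\deg f_j}$ with $c\neq0$. Hence
$F^{-1}(p)=\{0\}$, and $F$ is finite by the graded Nakayama lemma.

Since $\C^2\setminus\{0\}$ is simply connected, the finite map
$F:\C^2\setminus\{0\}\to V^*$ lifts to the universal cover of $V^*$. The lift
is a proper holomorphic map with finite fibers between connected complex
surfaces. So it is closed and open, and therefore surjective. As the fibers of
$F$ are finite, so are those of the universal cover. Thus $G$ is finite, and
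Lemma \ref{cover} applies.
\end{proof}

\subsection{$\C_+$-actions and cyclic fundamental groups}
The action exhibited below and the reduction to a homogeneous derivation are
the same as in \cite{FZ}. The construction of a cylinder from a local slice is
also standard, cf.\ \cite{Re, Mi}. The point is that a homogeneous slice is a
single $\C^*$-orbit.

\begin{proof}[Proof of Theorem \ref{surf}(c)]
Let $(V,p)$ be a cyclic quotient singularity. By Lemma \ref{cover},
$V\cong\C^2/G$, where $G$ is generated by $(x,y)\mapsto(\zeta x,\zeta^ey)$ for
some root of unity $\zeta$ and some $e\ge1$. The $\C_+$-action
$(x,y)\mapsto(x,y+\lambda x^e)$ commutes with $G$ and so induces a non-trivial
action on $V$.

Conversely, let $\C_+$ act non-trivially on $V$. As $p$ is fixed, a
non-trivial orbit gives a non-constant morphism $\C\to V^*$. Hence $G$ is
finite by (b) and Lemma \ref{cover}. It remains to show that $G$ is cyclic.

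The action is generated by a nonzero locally nilpotent derivation of $A$. Its
homogeneous component $\partial$ of highest degree is again locally nilpotent,
as one sees by taking leading terms. Let $\psi_\lambda$, $\lambda\in\C$, be
the $\C_+$-action generated by $\partial$. Applying $\partial$ repeatedly to a
homogeneous element outside $\ker\partial$, we find a homogeneous $s\in A$
with $h:=\partial s\ne0$ and $\partial h=0$. The open set $V_h=\{h\ne0\}$ is
$\psi$-invariant, and on it $(s/h)\circ\psi_\lambda=s/h+\lambda$. Consequently
the fixed point $p$ is not in $V_h$, and
$$\C\times S\to V_h,\quad(\lambda,v)\mapsto\psi_\lambda(v),
\qquad\text{where } S:=\{s=0\}\cap V_h,$$
is an isomorphism. In particular $S$ is an irreducible curve. It is
$\C^*$-invariant, because $s$ and $h$ are homogeneous, and it does not contain
the only $\C^*$-fixed point $p$. So $S$ is a single orbit, and $S\cong\C^*$.

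Thus the smooth variety $V^*$ has a dense Zariski open subset
$V_h\cong\C\times\C^*$. It follows that $G$ is a quotient of
$\pi_1(V_h)\cong\Z$, and Lemma \ref{cover} completes the proof.
\end{proof}

\end{document}
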